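\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}

\newcommand{\la}{\lambda}
\newcommand{\vv}{\varphi}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}
\newtheorem{ip}{Inverse Problem}

\begin{document}

\begin{center}
{\large\bf A short proof of local solvability and stability for partial inverse Sturm--Liouville problems with a discontinuity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\bf Abstract.} Yang and Bondarenko proved that the half-inverse Sturm--Liouville problem with a jump at the midpoint is locally solvable and Lipschitz stable. We give a short proof that uses neither transformation operators nor any theorem of inverse spectral theory. The contraction principle is applied directly to the eigenvalues as functions of the potential. The linearized problem is inverted by means of the leading asymptotics of solutions, the maximum principle and Plancherel's identity. The argument also covers a jump to the left of the midpoint.

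\section*{1. Introduction}

Consider the Sturm--Liouville equation with boundary and jump conditions
\begin{gather}
-y''+q(x)y=\la^2y,\quad 0<x<1, \label{eqv}\\
y'(0)-h_1y(0)=0,\qquad y'(1)+h_2y(1)=0, \label{bc}\\
y(d+0)=a_1y(d-0),\qquad y'(d+0)=a_1^{-1}y'(d-0)+a_2y(d-0). \label{jc}
\end{gather}
The function $q\in L_2(0,1)$ and the numbers $h_j$, $a_j$ are real, $a_1>0$, and $0<d\le1/2$. Put $q_1=q|_{(0,d)}$ and $q_2(x)=q(1-x)$ for $0<x<1-d$, and write $L=L(d,q_1,q_2,h_1,h_2,a_1,a_2)$ for the problem \eqref{eqv}--\eqref{jc}. It is self-adjoint and has simple eigenvalues $\la_0^2<\la_1^2<\dots$. We keep the standing assumption of \cite{YB} that all $\la_n>0$, which amounts to adding a constant to $q$.

In a partial inverse problem, $q_2$ is known and $q_1$ is sought from eigenvalues. For $d=1/2$, uniqueness is due to Hochstadt and Lieberman \cite{HL} when there is no jump, and to Hald \cite{Hald} when there is one. For stability without a jump, see \cite{HK,BB,B20,B24}. Local solvability and stability with a jump were established by Yang and Bondarenko \cite{YB}. Xu, Yang and Bondarenko \cite{XYB} extended them to complex coefficients and to errors in $q_2$.

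We now state the problem in its local form, together with the main theorem of \cite{YB}.

\begin{ip}\label{ip:1}
A problem $L$ with $d=1/2$ is fixed, and a real sequence $\tilde\Lambda=\{\tilde\la_n\}_{n\ge0}$ close to $\Lambda=\{\la_n\}_{n\ge0}$ is given. Change only $q_1$ and $h_1$ so that the spectrum becomes $\{\tilde\la_n^2\}_{n\ge0}$.
\end{ip}

Closeness is measured by
$$
\rho(\Lambda,\tilde\Lambda)=\Bigl(\sum_{n=0}^\infty(n+1)^2(\la_n-\tilde\la_n)^2\Bigr)^{1/2}.
$$

\begin{thm}[{\cite[Theorem 1]{YB}}]\label{thm:loc}
Let $L=L(1/2,q_1,q_2,h_1,h_2,a_1,a_2)$. There are constants $\eps,C>0$, depending only on $L$, with the following property. If a real sequence $\tilde\Lambda$ satisfies $\rho(\Lambda,\tilde\Lambda)\le\eps$, then $\{\tilde\la_n^2\}_{n\ge0}$ is the spectrum of a problem $L(1/2,\tilde q_1,q_2,\tilde h_1,h_2,a_1,a_2)$, where $\tilde q_1\in L_2(0,1/2)$ and $\tilde h_1$ are real and
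\begin{equation}\label{est}
\|q_1-\tilde q_1\|_{L_2}\le C\rho(\Lambda,\tilde\Lambda),\qquad |h_1-\tilde h_1|\le C\rho(\Lambda,\tilde\Lambda).
\end{equation}
\end{thm}

In \cite{YB}, the sequence $\tilde\Lambda$ is also required to have the same asymptotics as $\Lambda$ up to terms $\beta_n/n$ with $\{\beta_n\}\in l_2$. This is automatic when $\rho(\Lambda,\tilde\Lambda)<\infty$.

The original proof is a reduction to a complete inverse problem. It constructs a Riesz basis of vector-functions, perturbs it, recovers two characteristic functions on $(0,1/2)$, and estimates the displacement of their zeros. The potential is then supplied by Borg's local theorem on two spectra. The papers \cite{B20,B24,XYB} also pass through a complete inverse problem.

Our proof has no such reduction. We differentiate each eigenvalue with respect to $q_1$ (Lemma~\ref{lem:grad}), invert the resulting linear operator (Theorem~\ref{thm:A}), and check that the nonlinear remainder has a small Lipschitz constant (Lemma~\ref{lem:R}).

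Linearization through products of eigenfunctions goes back to Borg \cite{Borg} and is the basis of the book of P\"oschel and Trubowitz \cite{PT}. For mixed data, see Horv\'ath \cite{Hor}. The closest work in method is that of Xu, Yang, Bondarenko and Xia \cite{XYBX}, who invert the linearized spectral map of a half-inverse problem for perturbed Bessel operators. They rely on the known analyticity of that map with values in $l_2$, on a Riesz basis built from cosines, and on a Volterra representation for products of solutions.

Two observations let us do without these tools. First, the gradient of the $n$th eigenvalue varies only by $O(1/n)$ over a ball, so refined asymptotics of the perturbed eigenvalues are not needed. Second, completeness of the squared solutions, usually derived from transformation operators, follows from Plancherel's identity on one horizontal line (Lemma~\ref{lem:G}). The latter step adapts the familiar device of absorbing an error term at a large imaginary frequency, as in \cite{SU}. The division by the characteristic function in Theorem~\ref{thm:A} is the argument of \cite{HL}, also used in \cite{Hald,YB}.

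Section~2 derives the main equation, inverts its linear part and describes an iteration for solving it. Theorem~\ref{thm:loc} is proved in Section~3. Section~4, which is not needed for Theorem~\ref{thm:loc}, proves its counterpart for $d<1/2$.

\section*{2. Main equation and constructive solution}

In this section we rewrite Inverse Problem~\ref{ip:1} as one equation in a Hilbert space. Unless stated otherwise, $d\in(0,1/2]$ is arbitrary. The letter $C$ stands for positive constants depending only on $L$, and $\tau=\operatorname{Im}\la$.

Let $X$ be the real space $L_2(0,d)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Its elements are extended by zero to $(0,1)$. For $p\in X$, put
$$
h(p)=h_1-\frac12\int_0^dp(x)\,dx,\qquad L_p=L(d,q_1+p,q_2,h(p),h_2,a_1,a_2).
$$
Let $\mu_0(p)<\mu_1(p)<\dots$ be all the eigenvalues of $L_p$, so that $\mu_n(0)=\la_n^2$. Let $\vv_p(x,\la)$ satisfy \eqref{eqv} with the potential $q+p$, the jump conditions \eqref{jc}, and $\vv_p(0,\la)=1$, $\vv_p'(0,\la)=h(p)$. Write $\vv=\vv_0$. We recall three standard facts about the direct problem.

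\smallskip
(a) The function $\vv_p(x,\la)$ is even and entire in $\la$, and is continuous in $(p,\la)$ uniformly in $x$. Uniformly for $\|p\|\le1$, $x\in[0,1]\setminus\{d\}$ and $\la\in\mathbb C$,
\begin{equation}\label{phi}
\vv_p=\chi+O\Bigl(\frac{e^{|\tau|x}}{1+|\la|}\Bigr),\qquad \vv_p'=\chi'+O\bigl(e^{|\tau|x}\bigr),
\end{equation}
where
$$
\chi(x,\la)=\begin{cases}\cos\la x,&x<d,\\
a_1\cos\la d\,\cos\la(x-d)-a_1^{-1}\sin\la d\,\sin\la(x-d),&x>d.\end{cases}
$$
This is the basic estimate for the Cauchy problem (\cite[Chapter 1]{PT}, \cite[Section 1.1]{FY}), applied on $(0,d)$ and then on $(d,1)$.

\smallskip
(b) On some ball $U=\{\|p\|<\delta_0\}$, $\delta_0\le1$, every $\mu_n$ is continuous and
\begin{equation}\label{low}
\mu_n(p)\ge\la_n^2/2\ge(n+1)^2/C.
\end{equation}
Indeed, the quadratic form of $L_p$ is
$$
Q_p[y]=\int_0^1\bigl(y'^2+(q+p)y^2\bigr)dx+h(p)y^2(0)+h_2y^2(1)+a_1a_2y^2(d-0),
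$$
defined for $y\in W_2^1(0,d)\oplus W_2^1(d,1)$ with $y(d+0)=a_1y(d-0)$. Since $\la_0^2>0$, the form $Q_0$ is equivalent to the squared $W_2^1$-norm. Hence $|Q_p-Q_r|\le C\|p-r\|Q_0$, and $Q_p\ge Q_0/2$ for small $p$. Both claims now follow from the min-max principle.

\smallskip
(c) The zeros of $\Delta(\la)=\vv'(1,\la)+h_2\vv(1,\la)$ are exactly $\pm\la_n$. They are simple, since Green's formula gives $-\vv(1,\la_n)\frac{d\Delta}{d\la}(\la_n)=2\la_n\int_0^1\vv^2(x,\la_n)\,dx\ne0$. For $d=1/2$,
\begin{equation}\label{half}
\Delta(\la)=-\frac{a_1+a_1^{-1}}2\,\la\sin\la+O\bigl(e^{|\tau|}\bigr),\qquad \la_n=\pi n+O\Bigl(\frac1{n+1}\Bigr).
\end{equation}
The first relation is \eqref{phi} at $x=1$, and the second follows from it by Rouch\'e's theorem.

\smallskip
For $p\in U$, introduce the eigenfunctions, their squared norms, and elements $g_n(p)$ of $X$:
$$
u_{n,p}(x)=\vv_p\bigl(x,\sqrt{\mu_n(p)}\bigr),\qquad
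\alpha_n(p)=\int_0^1u_{n,p}^2\,dx,\qquad
g_n(p)=\frac{u_{n,p}^2-1/2}{\alpha_n(p)}\bigg|_{(0,d)}.
$$
For real $\la$, \eqref{phi} gives $|\vv_p|\le C$ and $\int_0^d\vv_p^2\,dx=d/2+O(1/|\la|)$. For bounded $\la$ it gives $|\vv_p'|\le C$, while $\vv_p(0,\la)=1$. Therefore
\begin{equation}\label{bounds}
|u_{n,p}(x)|\le C,\qquad C^{-1}\le\alpha_n(p)\le C,\qquad n\ge0,\ p\in U.
\end{equation}

\begin{lem}\label{lem:grad}
Each $\mu_n$ is continuously differentiable on $U$, with gradient $g_n(p)$.
\end{lem}

\begin{proof}
Let $u=u_{n,p}$ and $v=u_{n,r}$. The Wronskian $u'v-uv'$ equals $-\frac12\int_0^d(p-r)\,dx$ at $x=0$, has no jump at $d$, and vanishes at $x=1$. Its derivative is $(p-r-\mu_n(p)+\mu_n(r))uv$. Integrating, we get
$$
\bigl(\mu_n(p)-\mu_n(r)\bigr)\int_0^1uv\,dx=\int_0^d(p-r)\Bigl(uv-\frac12\Bigr)dx.
$$
By (a) and (b), $v\to u$ uniformly as $r\to p$. This gives both the formula for the gradient and its continuity.
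\end{proof}

Split the increments of the eigenvalues into a linear part and a remainder:
$$
(Ap)_n=(g_n(0),p),\qquad R_n(p)=\mu_n(p)-\la_n^2-(Ap)_n.
$$
The equalities $\mu_n(p)=\tilde\la_n^2$, $n\ge0$, then become the {\it main equation}
\begin{equation}\label{main}
Ap+R(p)=\xi,\qquad \xi=\{\tilde\la_n^2-\la_n^2\}_{n\ge0}.
\end{equation}

\begin{thm}\label{thm:A}
For $d=1/2$, the operator $A$ is an isomorphism of $X$ onto $l_2$.
\end{thm}

For the proof, we associate with $f\in X$ the even entire function
$$
(Gf)(\la)=\int_0^df(x)\bigl(2\vv^2(x,\la)-1\bigr)dx,
$$
so that $(Gf)(\la_n)=2\alpha_n(0)(Af)_n$. Squaring \eqref{phi} gives
\begin{equation}\label{sq}
2\vv^2(x,\la)-1=\cos2\la x+O\Bigl(\frac{e^{2|\tau|x}}{1+|\la|}\Bigr),\qquad 0\le x<d.
\end{equation}

\begin{lem}\label{lem:G}
If $Gf\equiv0$, then $f=0$.
\end{lem}

\begin{proof}
Let $\la=\sigma+i\tau$ with $\tau>0$, and put $N=\|f(x)e^{2\tau x}\|$. Since $(Gf)(\la)=0$, relation \eqref{sq} and the Cauchy--Schwarz inequality give
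$$
\Bigl|\int_{-d}^df(|x|)e^{2\tau x}e^{-2i\sigma x}dx\Bigr|=2\Bigl|\int_0^df(x)\cos2\la x\,dx\Bigr|\le\frac{CN}{|\la|}.
$$
Square this and integrate over $\sigma\in\mathbb R$. By Plancherel's identity,
$$
\pi N^2\le\pi\int_{-d}^df^2(|x|)e^{4\tau x}dx\le C^2N^2\int_{-\infty}^\infty\frac{d\sigma}{\sigma^2+\tau^2}=\frac{\pi C^2N^2}{\tau}.
$$
Choosing $\tau>C^2$, we obtain $N=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{bounds}, it suffices to consider the operator $Bf=\{(Gf)(\la_n)\}_{n\ge0}$. Relations \eqref{half} and \eqref{sq} give
$$
2\vv^2(x,\la_n)-1=\cos2\pi nx+O\bigl((n+1)^{-1}\bigr).
$$
Thus $B$ differs by a Hilbert--Schmidt operator from the map $f\mapsto\{(f,\cos2\pi nx)\}_{n\ge0}$, which is an isomorphism of $L_2(0,1/2)$ onto $l_2$. By the Fredholm alternative, we only have to show that $B$ is injective.

If $Bf=0$, then $Gf/\Delta$ is entire by (c). On the circles $|\la|=\pi(k+1/2)$ with large integers $k$, we have $|Gf|\le C\|f\|e^{|\tau|}$ by \eqref{sq} and $|\Delta|\ge|\la|e^{|\tau|}/C$ by \eqref{half}. The maximum principle yields $Gf\equiv0$, and Lemma~\ref{lem:G} yields $f=0$.
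\end{proof}

Equation \eqref{main} can now be solved by Newton's method with a frozen derivative. Convergence for small $\rho(\Lambda,\tilde\Lambda)$ is proved in the next section.

\begin{alg}\label{alg:1}
The input is a problem $L$ with $d=1/2$ and a sequence $\tilde\Lambda$.
\begin{enumerate}
\item Form the operator $A$ from the eigenfunctions of $L$.
\item Starting from $p_0=0$, compute $p_{k+1}=p_k+A^{-1}\{\tilde\la_n^2-\mu_n(p_k)\}_{n\ge0}$.
\item With $p=\lim p_k$, set $\tilde q_1=q_1+p$ and $\tilde h_1=h(p)$.
\end{enumerate}
\end{alg}

\section*{3. Local solvability and stability}

It remains to estimate the nonlinear term of \eqref{main}. The next lemma holds for all $d\in(0,1/2]$.

\begin{lem}\label{lem:R}
For each $\theta>0$ there is $\delta\in(0,\delta_0)$ such that
$$
\|R(p)-R(r)\|_{l_2}\le\theta\|p-r\|\quad\text{whenever}\quad\|p\|,\|r\|\le\delta.
$$
\end{lem}

\begin{proof}
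By \eqref{bounds}, $\|g_n(p)\|\le C$ on $U$. Lemma~\ref{lem:grad} therefore gives $|\mu_n(p)-\la_n^2|\le C$, and so $|\sqrt{\mu_n(p)}-\la_n|\le C/\la_n$. The function $\chi(x,\la)$ is Lipschitz in real $\la$, uniformly in $x$. Hence \eqref{phi} and \eqref{low} imply $|u_{n,p}-u_{n,0}|\le C/(n+1)$ on $[0,1]$. Using \eqref{bounds} again, we get
$$
\eta_n(\delta):=\sup_{\|p\|\le\delta}\|g_n(p)-g_n(0)\|\le\frac C{n+1},\qquad 0<\delta<\delta_0.
$$
Each $g_n$ is continuous, so $\eta_n(\delta)\to0$ as $\delta\to0$. By dominated convergence, $\sum_n\eta_n^2(\delta)\le\theta^2$ for small $\delta$. Since $R_n$ has gradient $g_n(p)-g_n(0)$, the mean value theorem gives $|R_n(p)-R_n(r)|\le\eta_n(\delta)\|p-r\|$. Squaring and summing over $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Put $M=\|A^{-1}\|$, and take $\delta$ from Lemma~\ref{lem:R} with $\theta=1/(2M)$. If $\rho=\rho(\Lambda,\tilde\Lambda)\le1$, then $|\xi_n|\le(2\la_n+1)|\tilde\la_n-\la_n|$, so $\|\xi\|_{l_2}\le C\rho$ by \eqref{half}. Choose $\eps\in(0,1]$ so that $\rho\le\eps$ implies $M\|\xi\|_{l_2}\le\delta/2$.

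Since $R(0)=0$, the map
$$
p\mapsto A^{-1}\bigl(\xi-R(p)\bigr)
$$
sends the closed ball $\|p\|\le\delta$ into itself and has Lipschitz constant at most $1/2$. Its iterates starting from $0$ are the $p_k$ of Algorithm~\ref{alg:1}. They converge to a fixed point $p$, and
$$
\|p\|\le2M\|\xi\|_{l_2}\le C\rho.
$$
This $p$ solves \eqref{main}, that is, $\mu_n(p)=\tilde\la_n^2$ for all $n\ge0$. By the definition of $\mu_n(p)$, these numbers form the whole spectrum of $L_p$. Finally, $\tilde q_1=q_1+p$ and $\tilde h_1=h(p)$ satisfy \eqref{est}, because $|h(p)-h_1|\le\|p\|$.
\end{proof}

\section*{4. The case $0<d<1/2$}

Here only the eigenvalues with indices in a fixed set $I\subset\mathbb N\cup\{0\}$ are prescribed, and the constants may also depend on $I$. Let $\psi(x,\la)$ solve $-\psi''+q_2\psi=\la^2\psi$ with $\psi(0,\la)=1$, $\psi'(0,\la)=h_2$. Following \cite{YB}, define elements of $H=X\oplus X$ by
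$$
v_n(x)=\begin{pmatrix}\la_n^{-1}\bigl(a_1\psi'(1-d,\la_n)+a_2\psi(1-d,\la_n)\bigr)\sin\la_nx\\ a_1^{-1}\psi(1-d,\la_n)\cos\la_nx\end{pmatrix}.
$$

\begin{thm}[{\cite[Theorem 5]{YB}}]\label{thm:I}
Assume that $\{v_n\}_{n\in I}$ is a Riesz basis of $H$. There are $\eps,C>0$ with the following property. If real numbers $\tilde\la_n$ satisfy
$$
\rho_I:=\Bigl(\sum_{n\in I}\la_n^2(\la_n-\tilde\la_n)^2\Bigr)^{1/2}\le\eps,
$$
then all $\tilde\la_n^2$, $n\in I$, are eigenvalues of a problem $L(d,\tilde q_1,q_2,\tilde h_1,h_2,a_1,a_2)$ with real coefficients, $\|q_1-\tilde q_1\|_{L_2}\le C\rho_I$ and $|h_1-\tilde h_1|\le C\rho_I$.
\end{thm}

Only Theorem~\ref{thm:A} needs a replacement.

\begin{lem}\label{lem:I}
Under the assumption of Theorem~\ref{thm:I}, the operator $A_If=\{(Af)_n\}_{n\in I}$ is an isomorphism of $X$ onto $l_2(I)$.
\end{lem}

\begin{proof}
Let $E$ be the space of even entire functions of exponential type at most $2d$ that are real and square integrable on $\mathbb R$, with the norm of $L_2(\mathbb R)$. By the Paley--Wiener theorem, $k\mapsto\int_0^{2d}k(t)\cos\la t\,dt$ is an isomorphism of the real space $L_2(0,2d)$ onto $E$. For $w=(w_1,w_2)\in H$, put
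$$
(Ww)(\la)=\int_0^d\Bigl(w_2(x)\vv(d-0,\la)\cos\la x-w_1(x)\vv'(d-0,\la)\frac{\sin\la x}\la\Bigr)dx.
$$
By \eqref{sq} and \eqref{phi}, the leading parts of $Gf$ and $Ww$ are, respectively,
$$
\int_0^df\cos2\la x\,dx,\qquad
\frac12\int_0^d\bigl((w_2+w_1)\cos\la(d-x)+(w_2-w_1)\cos\la(d+x)\bigr)dx.
$$
Both expressions define isomorphisms onto $E$. The remainders have kernels of size $O((1+|\la|)^{-1})$ on $\mathbb R\times(0,d)$. Hence $G\colon X\to E$ and $W\colon H\to E$ are Hilbert--Schmidt perturbations of isomorphisms. By Lemma~\ref{lem:G} and the Fredholm alternative, $G$ is an isomorphism.

Put $\kappa_n=1/\vv(1,\la_n)$. Then $\psi(1-x,\la_n)=\kappa_n\vv(x,\la_n)$ for $x>d$, and \eqref{jc} gives
$$
(w,v_n)_H=\kappa_n(Ww)(\la_n).
$$
The sequence $\{1/\kappa_n\}$ is bounded by \eqref{phi}. So is $\{\kappa_n\}$, by the same estimate for the solution started at $x=1$, since $\kappa_n$ is its value at $x=0$.

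For $\Phi\in E$, let $S\Phi=\{\Phi(\la_n)\}_{n\in I}$. The Riesz basis property means that $w\mapsto\{(w,v_n)_H\}_{n\in I}$ is an isomorphism of $H$ onto $l_2(I)$, so $SW$ is one as well. In particular, $W$ is injective, and thus an isomorphism onto $E$. Consequently $SG=(SW)W^{-1}G$ is an isomorphism of $X$ onto $l_2(I)$. By \eqref{bounds}, so is $A_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Keep only the coordinates $n\in I$ in \eqref{main}. For $\rho_I\le1$, we have $\|\xi\|_{l_2(I)}\le C\rho_I$ because $\la_n\ge\la_0>0$. Deleting coordinates preserves the estimate of Lemma~\ref{lem:R}. Hence the contraction argument of Section~3 applies with $A_I$ in place of $A$. It gives $p$ with $\|p\|\le C\rho_I$ and $\mu_n(p)=\tilde\la_n^2$ for $n\in I$. Take $\tilde q_1=q_1+p$ and $\tilde h_1=h(p)$.
\end{proof}

\end{document}
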